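\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{L^q_tL^r_xL^p_v}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Boltzmann equation with small data]
{A short proof of well-posedness for the cutoff Boltzmann equation with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He and Jiang on global existence, uniqueness and scattering for the three dimensional cutoff Boltzmann equation with $-1\le\gamma<0$, for data small in weighted $L^3_{x,v}$ and finite in weighted $L^{15/8}_{x,v}$. The solution comes from one energy inequality along characteristics and one nonlinear contraction. The gain term only equation, the Kaniel--Shinbrot iteration and the inhomogeneous Strichartz estimates are not needed. For $\gamma=-1$ the proof applies to every integrable angular kernel. For $-1<\gamma<0$ it applies to every kernel for which the gain estimate behind the original proof is true. Two examples show that the original statement has to be corrected, in its Lipschitz assertion and, for $\gamma$ near $0$, in its angular hypothesis.
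\end{abstract}

\maketitle

\section{Introduction}

This paper concerns non-negative solutions of
\begin{equation}\label{Cauchy}
\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-Q^-(f,f),\qquad f(0)=f_0,
\end{equation}
for $t>0$ and $x,v\in\R^3$. With $u=v-v_*$, the gain and loss terms are
\[
Q^+(f,f)=\iint f(v')f(v_*')B\,d\omega dv_*,\qquad Q^-(f,f)=\iint f(v)f(v_*)B\,d\omega dv_*,
\]
where $v'=v-(\omega\cdot u)\omega$ and $v_*'=v_*+(\omega\cdot u)\omega$. The unit vector $\omega$ makes an angle $\theta\in[0,\pi/2]$ with $u$. The kernel is $B=|u|^\gamma b(\cos\theta)$, where $-1\le\gamma<0$ and $b\ge0$ obeys Grad's cutoff condition
\begin{equation}\label{Grad}
0<\int b(\cos\theta)\,d\omega<\infty .
\end{equation}
Multiplying $f$ by a constant, we take this integral to be $1$. Then $Q^-(f,f)=fLf$, where $Lg=|v|^\gamma*_vg$.

\subsection{Short review}
Illner and Shinbrot \cite{IS84} constructed global solutions near vacuum for data with pointwise decay. Ars\'enio \cite{Ars11} brought in the Strichartz estimates of Castella and Perthame \cite{CP96} to treat Lebesgue data for a class of modified kernels. For the kernels above, the small data theorem is due to He and Jiang \cite[Theorems 1.1 and 1.2]{HJ}. Following Chen, Denlinger and Pavlovi\'c \cite{CDP21}, they first solve the equation without its loss term, using the gain estimate of Alonso, Carneiro and Gamba \cite{ACG10}. That solution starts the iteration of Kaniel and Shinbrot \cite{KS78}. Further arguments identify the two limits of the iteration and give uniqueness and scattering.

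The same scheme is used for $0\le\gamma\le1$ in \cite{HJKL}, and for $-2<\gamma<-1$ by Chou, He, Jiang and Spector \cite{CHJS}. The latter authors point out that the gain estimate does not follow from \eqref{Grad} alone, and they assume that $b$ is bounded.

\subsection{Main results}
Let $\ell=0$ if $\gamma=-1$, and fix any $\ell>1+\gamma$ otherwise. Put
\[
w=\lr{v}^\ell=(1+|v|^2)^{\ell/2},\qquad \|\phi\|_a=\|w\phi\|_{L^a_{x,v}},
\]
\[
U(t)\phi=\phi(x-tv,v),\qquad f^\#(t,x,v)=f(t,x+tv,v).
\]
A \emph{mild solution} on $[0,T]$ is a function $f\ge0$ such that, for almost every $(x,v)$, both $Q^\pm(f,f)^\#$ are integrable on $[0,T]$ and
\[
f^\#(t)=f_0+\int_0^t\big(Q^+(f,f)-Q^-(f,f)\big)^\#d\tau,\qquad 0\le t\le T.
\]

\begin{thm}\label{T1}
Let $\gamma=-1$ and assume \eqref{Grad}. There is $\eta>0$ such that the following holds for every $f_0$ in
\[
\mathbb B_\eta=\{f_0\ge0:\ \|f_0\|_3<\eta,\ \|f_0\|_{15/8}<\infty\}.
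\]
\begin{itemize}
\item[(i)] Problem \eqref{Cauchy} has a global mild solution with
\begin{equation}\label{class}
wf\in C([0,\infty),L^3_{x,v})\cap \St
\end{equation}
for all triples satisfying
\begin{equation}\label{triples}
\frac1q=\frac3p-1,\qquad \frac1r=\frac23-\frac1p,\qquad \frac13<\frac1p<\frac49 .
\end{equation}
These norms are at most $C_p\|f_0\|_3$. There is $f_\infty$ with $\|f_\infty\|_3<\infty$ and $\|f(t)-U(t)f_\infty\|_3\to0$ as $t\to\infty$.
\item[(ii)] On each interval $[0,T]$, $f$ is the unique mild solution with
\begin{equation}\label{finite}
\int_0^T\!\!\iint w^3f^2\,Q^+(f,f)\,dxdvdt<\infty .
\end{equation}
\item[(iii)] Solutions with data in $\mathbb B_\eta$ obey the Lipschitz estimate
\[
\big\|\sup_t|f^\#-\tilde f^\#|\big\|_{15/8}\le4\|f_0-\tilde f_0\|_{15/8}.
\]
The map $f_0\mapsto wf\in L^\infty_tL^3_{x,v}\cap\St$ is continuous for the norm $\|\cdot\|_3+\|\cdot\|_{15/8}$.
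\end{itemize}
\end{thm}

\begin{thm}\label{T2}
The same conclusions hold for $-1<\gamma<0$, provided that
\begin{equation}\label{angular}
\int b(\cos\theta)(\sin\theta\cos\theta)^{-2/3}d\omega<\infty .
\end{equation}
\end{thm}

Conditions \eqref{finite} and \eqref{angular} do not appear in \cite{HJ}, but both follow from the inequality on which the proof there rests:
\begin{equation}\label{gain}
\|wQ^+(f,f)\|_{L^m_v}\le C\|wf\|_{L^p_v}^2,\qquad \frac1m=\frac2p-\frac23 .
\end{equation}
Here $9/4<p<18/7$, which is the part of \eqref{triples} where the conjugate triple used in \cite{HJ} is admissible and not an endpoint.

\begin{prop}\label{P:compare}
Inequality \eqref{gain} holds if $b$ is bounded. Whenever it holds for one such $p$, the kernel satisfies \eqref{angular}, and every mild solution with $wf\in\St$ satisfies \eqref{finite}. The solution is then unique in the whole class \eqref{class}.
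\end{prop}

Thus existence, uniqueness and scattering are recovered exactly as stated in \cite{HJ}, for every kernel to which that proof applies. Our statements differ from the printed ones in three respects.
\begin{itemize}
\item[(a)] The solution map is asserted in \cite{HJ} to be Lipschitz into $\St$. This is false (Proposition~\ref{P:Lip}). It is replaced by (iii), which has the form used in \cite{CHJS} for $\gamma<-1$.
\item[(b)] We do not prove Theorem~\ref{T2} under \eqref{Grad} alone. It is then false for $\gamma$ near $0$ (Proposition~\ref{P:infl}). We do not decide for which other $\gamma$ condition \eqref{angular} can be dropped.
\item[(c)] For kernels that violate \eqref{gain}, we prove uniqueness only under \eqref{finite}.
\end{itemize}

Two observations shorten the proof. First, we measure a function by the $L^a_{x,v}$ norm of its supremum along characteristics. It is then dominated by a free solution, so the homogeneous Strichartz estimate controls all its mixed norms, and continuity and scattering follow from dominated convergence. Second, an $L^a$ energy inequality bounds this supremum and the loss term together. The loss term can therefore stay in the equation, where it absorbs the grazing collisions.

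Several ideas are borrowed. Suprema along characteristics go back to \cite{IS84}, and contraction in a weaker metric is Kato's device \cite{Kat87}. Absorbing grazing collisions by the loss term is known from the homogeneous theory \cite{DM05}. The exponent $15/8$, and the use of the weight on one factor at a time, come from \cite{HJ}. Lemma~\ref{L:angle} and its method are those of \cite[Proposition 2.5]{CHJS}, a form of the estimate of \cite{ACG10}; we include a condensed proof. The only results quoted are the Hardy--Littlewood--Sobolev inequality and the homogeneous Strichartz estimate.

\subsection{Organization of the paper}
Section 2 solves the linear equation obtained by freezing one of the colliding particles. Section 3 deduces both theorems at once and proves Proposition~\ref{P:compare}. Section 4 contains the two examples and is not used in the proofs.

\section{The linear Boltzmann equation}

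\subsection{Estimates in the velocity variable}
Functions in this subsection are non-negative. We use the standard symmetrization
\[
\Gamma(h,g)=\iint\big[1_{\theta\ge\pi/4}\,h(v')g(v_*')+1_{\theta<\pi/4}\,g(v')h(v_*')\big]B\,d\omega dv_*,
\]
so that $\Gamma(f,f)=Q^+(f,f)$. Let $\mu$ be the image of $b\,d\omega$ under $s=\min(\cos\theta,\sin\theta)$. It is a probability measure on $[0,1/\sqrt2]$ without atoms, and \eqref{angular} means $\int s^{-2/3}d\mu<\infty$. Exchange pre- and post-collisional velocities, and exchange the names of $v$ and $v_*$ when $\theta<\pi/4$. This gives
\[
\int\Gamma(h,g)\psi\,dv=\int\Lambda_s(h,g,\psi)\,d\mu(s),
\]
\[
\Lambda_s(h,g,\psi)=\iint|u|^\gamma h(v)g(v_*)\,\mathrm{Av}\,\psi(v')\,dvdv_*,
\]
where $\mathrm{Av}$ is the mean over the circle $|v'-v|=s|u|$, $|v'-v_*|=\sqrt{1-s^2}\,|u|$.

For fixed $v$, the vector $v'-v$ has length $s|u|$, and its distribution is rotation invariant as $u$ ranges over $\R^3$. So it is distributed like $su$. Likewise, for fixed $v_*$, the vector $v'-v_*$ is distributed like $\sqrt{1-s^2}\,u$. Since $(1-s^2)^{-(3+\gamma)/2}\le3$, we get
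\begin{equation}\label{marginals}
\begin{gathered}
\Lambda_s(h,g,1)=\int hLg,\qquad \Lambda_s(1,g,\psi)\le3\int\psi Lg,\\
\Lambda_s(h,1,\psi)=s^{-3-\gamma}\int hL\psi .
\end{gathered}
\end{equation}
The first two relations and H\"older's inequality give, uniformly in $s$,
\begin{equation}\label{damp}
\Lambda_s(h,g,\psi)\le3\Big(\int h^aLg\Big)^{1/a}\Big(\int\psi^{a'}Lg\Big)^{1/a'}.
\end{equation}

Put $\sigma=1+\gamma/3$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that
\begin{equation}\label{HLS}
\int hLg\le C\|h\|_{L^{1/\alpha}}\|g\|_{L^{1/\beta}}\quad\text{if }\alpha,\beta\in(0,1),\ \alpha+\beta=1+\sigma .
\end{equation}

\begin{lem}\label{L:angle}
Let $\alpha_1,\alpha_2,\alpha_3\in(0,1)$ have sum $1+\sigma$, and let $\kappa\ge0$ satisfy $\kappa>3(\sigma-\alpha_2)$. Then
\[
\Lambda_s(h,g,\psi)\le Cs^{-\kappa}\|h\|_{L^{1/\alpha_1}}\|g\|_{L^{1/\alpha_2}}\|\psi\|_{L^{1/\alpha_3}} .
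\]
The value $s=0$ is allowed when $\kappa=0$.
\end{lem}

\begin{proof}
We must bound $M(\alpha)=\Lambda_s(F_1^{\alpha_1},F_2^{\alpha_2},F_3^{\alpha_3})$ when each $F_i$ has integral one. If $\alpha_2>\sigma$, then $c=\alpha_1+\alpha_3<1$. Since $F_1(v)^{\alpha_1}F_3(v')^{\alpha_3}\le F_1(v)^c+F_3(v')^c$, \eqref{marginals} and \eqref{HLS} give $M(\alpha)\le C$.

If $\alpha_2\le\sigma$, move $\alpha$ along the line on which the sum of the coordinates and the ratio $(1-\alpha_1):(1-\alpha_3)$ stay fixed. Call the middle coordinate $\beta$. On this line $(1-\alpha_1)+(1-\alpha_3)=1-\sigma+\beta$, which lies in $(0,1]$ for $0\le\beta\le\sigma$. So the outer coordinates stay in $(0,1)$ for $0\le\beta\le\beta_0$, if $\beta_0>\sigma$ is close to $\sigma$.

At $\beta=\beta_0$ we have $M\le C$ by the first case. At $\beta=0$ we have $M\le Cs^{-3\sigma}$ by \eqref{marginals} and \eqref{HLS}. By H\"older's inequality $\log M$ is convex along the line, so $M(\alpha)\le Cs^{-3\sigma(1-\alpha_2/\beta_0)}$. This is at most $Cs^{-\kappa}$ when $\beta_0$ is close enough to $\sigma$.
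\end{proof}

Next we insert the weight. From $|v'-v|=s|u|$ we get $\lr{v'}\le2\lr{v}+s\lr{v_*}$. Hence
\begin{equation}\label{split}
\int w\,\Gamma(h,g)\psi\,dv\le C\int(\Lambda_s^1+\Lambda_s^2)\,d\mu,
\end{equation}
where $\Lambda^1_s=\Lambda_s(wh,g,\psi)$ and $\Lambda^2_s=s^\ell\Lambda_s(h,wg,\psi)$. If $\gamma=-1$ there is no weight, and we take $\Lambda^2_s=0$ instead.

Suppose that $1<p_i<\infty$, $\kappa\ge0$ and
\begin{equation}\label{pcond}
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=\frac53,\qquad \frac1{p_1},\frac1{p_2}<\frac{2-\gamma}3,\qquad \kappa>2-\frac3{p_2}.
\end{equation}
As $w^{-1}\in L^{3/(1+\gamma)}$, H\"older's inequality lets us add $(1+\gamma)/3$ to the reciprocal exponent of whichever of $h,g$ appears without its weight. Lemma~\ref{L:angle}, used with $\kappa$ and with $\kappa+1+\gamma$, then gives
\begin{equation}\label{weighted}
\Lambda^1_s\le Cs^{-\kappa}N,\qquad \Lambda^2_s\le Cs^{\ell-1-\gamma-\kappa}N,
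\end{equation}
where $N=\|wh\|_{L^{p_1}_v}\|wg\|_{L^{p_2}_v}\|\psi\|_{L^{p_3}_v}$.

\subsection{Space-time estimates}
The homogeneous Strichartz estimate \cite{CP96,KT98,Ovc11} states that, for $1<a<q\le\infty$,
\begin{equation}\label{Str}
\|U(t)\phi\|_{\St}\le C\|\phi\|_{L^a_{x,v}}\quad\text{if}\quad \frac1r=\frac1a-\frac1{3q},\quad \frac1p=\frac1a+\frac1{3q}<1 .
\end{equation}
We work on a time interval $(0,T)$ with $T\le\infty$. No constant depends on $T$. Let $X_a$ be the Banach space with norm
\[
\|h\|_{X_a}=\big\|\esssup_t|h^\#|\big\|_a .
\]
Since $|h(t)|\le U(t)\esssup_\tau|h^\#(\tau)|$, estimate \eqref{Str} gives
\begin{equation}\label{embed}
\|wh\|_{\St}\le C\|h\|_{X_a}.
\end{equation}
For a given $g\ge0$, we also write
\[
[h]_a=\max\Big\{\|h\|_{X_a},\Big(\iiint|wh|^aLg\Big)^{1/a}\Big\},\qquad
\lr{F,k}_a=\iiint w^a|F||k|^{a-1},
\]
with integrals over $(t,x,v)$. The norm $[\,\cdot\,]_a$ is complete. From now on $a_0=15/8$ and $a\in\{a_0,3,7/2\}$. The value $7/2$ serves only for the continuity in (iii).

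\begin{prop}\label{P:tri}
If $\eta$ is small enough, $g\ge0$ and $\|g\|_{X_3}\le4\eta$, then
\begin{equation}\label{A}
\lr{\Gamma(h,g),k}_a\le\frac1{2a}[h]_a[k]_a^{a-1}.
\end{equation}
For arbitrary $h,g,k$,
\begin{equation}\label{B}
\lr{\Gamma(h,g),k}_{a_0}+\lr{hLg,k}_{a_0}\le C\|h\|_{X_3}\|g\|_{X_{a_0}}\|k\|_{X_{a_0}}^{a_0-1}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $h,g,k\ge0$. Put $\psi=(wk)^{a-1}$, with $a=a_0$ for \eqref{B}. Then $\psi\le U(t)\phi$ for some $\phi$ with $\|\phi\|_{L^{a'}}=\|k\|_{X_a}^{a-1}$.

Fix $0<\varepsilon<\min(1/20,-\gamma)$, with $2\varepsilon\le\ell-1-\gamma$ if $\gamma>-1$. Apply \eqref{Str} to the free solutions that dominate $wh$, $wg$ and $\psi$, with the following exponents:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &(a_1,a_2,a_3)&(1/q_1,1/q_2,1/q_3)&2-3/p_2&\kappa\\ \hline
\text{\eqref{A}}&(a,3,a')&(\frac14,\frac13-\varepsilon,\frac5{12}+\varepsilon)&\frac23+\varepsilon&\frac23+2\varepsilon\\
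\text{\eqref{B}}&(3,a_0,a_0')&(\frac14,\frac25+\varepsilon,\frac7{20}-\varepsilon)&-\varepsilon&0
\end{array}
\]
In both rows $q_i>a_i$, $\sum1/a_i=4/3$ and $\sum1/q_i=1$. Hence $\sum1/r_i=1$ and $\sum1/p_i=5/3$. Also $1/p_1<2/3$, $1/p_2\le(2+\varepsilon)/3$ and $1/p_3<1$, so \eqref{pcond} holds. H\"older's inequality in $(t,x)$ gives
\[
\iint N\,dxdt\le C\|h\|_{X_{a_1}}\|g\|_{X_{a_2}}\|k\|_{X_a}^{a-1}.
\]
Now \eqref{B} follows from \eqref{split} and \eqref{weighted}, because the loss term is $\Lambda^1_0$.

For \eqref{A}, estimate $\Lambda^1_s$ by \eqref{damp} when $s<s_0$, and use \eqref{weighted} for everything else. The term $\Lambda^2_s$ occurs only for $\gamma>-1$. It is at most $Cs^{-2/3}N$, which is $\mu$-integrable by \eqref{angular}. We obtain
\[
\lr{\Gamma(h,g),k}_a\le C\big(\mu([0,s_0])+s_0^{-1}\|g\|_{X_3}\big)[h]_a[k]_a^{a-1}.
\]
Choose $s_0$ small, and then $\eta$.
\end{proof}

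\subsection{Global existence for the linear equation}
Fix $g\ge0$ with $\|g\|_{X_3}\le4\eta$ and consider
\begin{equation}\label{linear}
\partial_th+v\cdot\nabla_xh+hLg=\Gamma(h,g)+F,\qquad h(0)=h_0 .
\end{equation}
With $\nu=(Lg)^\#\in[0,\infty]$ and $e^{-\infty}=0$, define
\[
R_g(h_0,F)^\#(t)=e^{-\int_0^t\nu}h_0+\int_0^te^{-\int_\tau^t\nu}F^\#(\tau)\,d\tau .
\]
We read \eqref{linear} as $h=R_g(h_0,\Gamma(h,g)+F)$.

\begin{prop}\label{P:linear}
Suppose that $\|h_0\|_a<\infty$ and $\lr{F,k}_a\le K[k]_a^{a-1}$ for all $k$. Then \eqref{linear} has exactly one solution with $[h]_a<\infty$, and
\begin{equation}\label{linest}
[h]_a\le2\|h_0\|_a+2aK .
\end{equation}
For $F=0$ we denote it by $P_gh_0$. The operator $P_g$ is linear, preserves non-negativity and does not depend on $a$.
\end{prop}

\begin{proof}
We first show that $k=R_g(h_0,F)$ satisfies
\begin{equation}\label{Rest}
[k]_a\le\|h_0\|_a+aK .
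\end{equation}
By positivity and monotone convergence, we may take $h_0$ and $F$ non-negative, bounded and compactly supported. If $\nu$ is bounded, then $\partial_tk^\#+\nu k^\#=F^\#$. Multiplying by $a(k^\#)^{a-1}$ gives
\begin{equation}\label{energy}
k^\#(t)^a+a\int_0^t\nu\,(k^\#)^a\,d\tau\le h_0^a+a\int_0^TF^\#(k^\#)^{a-1}d\tau .
\end{equation}
For general $\nu$, apply this to $\min(\nu,n)$ and let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

In each term on the left, take the supremum in $t$ \emph{before} integrating against $w^adxdv$. This shows that $[k]_a$ is finite and that $[k]_a^a\le\|h_0\|_a^a+aK[k]_a^{a-1}$, which implies \eqref{Rest}.

By \eqref{A} and \eqref{Rest}, the positive operator $h\mapsto R_g(0,\Gamma(h,g))$ has norm at most $1/2$ for $[\,\cdot\,]_a$. Its Neumann series gives all the assertions.
\end{proof}

\section{Return to the nonlinear equation}

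\subsection{Existence of the solution}
Let $f_0\in\mathbb B_\eta$. By Fatou's lemma, the set
\[
E=\{g\in X_{a_0}:\ g\ge0,\ \|g\|_{X_3}\le4\eta\}
\]
is closed in $X_{a_0}$. By \eqref{linest}, the map $g\mapsto P_gf_0$ sends $E$ into itself.

Let $g\in E$ and $h\in X_3$. Taking for $k$ the free transport of a Gaussian in \eqref{B}, we see that $\Gamma(h,g)^\#$ is integrable on $(0,T)$ for almost every $(x,v)$. Taking also $h=k$, we see the same for $(Lg)^\#$. So $P_gf_0$ solves \eqref{linear} as an ordinary differential equation along almost every characteristic.

Now let $h=P_gf_0$ and $\tilde h=P_{\tilde g}\tilde f_0$, with $g,\tilde g\in E$ and $f_0,\tilde f_0\in\mathbb B_\eta$. The difference $d=h-\tilde h$ solves \eqref{linear} with datum $f_0-\tilde f_0$ and
\[
F=\Gamma(\tilde h,g-\tilde g)-\tilde hL(g-\tilde g).
\]
Estimate \eqref{B} shows that $\lr{d\,Lg,d}_{a_0}<\infty$, so $[d]_{a_0}<\infty$. It also allows $K=C\eta\|g-\tilde g\|_{X_{a_0}}$ in Proposition~\ref{P:linear}. After decreasing $\eta$, we get
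\begin{equation}\label{contract}
\|P_gf_0-P_{\tilde g}\tilde f_0\|_{X_{a_0}}\le2\|f_0-\tilde f_0\|_{a_0}+\tfrac12\|g-\tilde g\|_{X_{a_0}} .
\end{equation}
Hence there is exactly one $f\in E$ with $f=P_ff_0$.

Take $T=\infty$. Since $\Gamma(f,f)=Q^+(f,f)$, the function $f$ is a global mild solution, and $[f]_3\le2\|f_0\|_3$ with $g=f$. The triples \eqref{triples} are those of \eqref{Str} with $a=3$ and $q<\infty$, so \eqref{embed} gives the bounds in (i). Condition \eqref{finite} follows from \eqref{A}.

\subsection{Uniqueness}
Let $g$ be a mild solution on $[0,T]$ with datum $f_0$ that satisfies \eqref{finite}, and let $\nu=(Lg)^\#$. Multiplying the equation by $3w^3g^2$, as in \eqref{energy}, shows that $[g]_3<\infty$. Moreover $g=R_g(f_0,\Gamma(g,g))$. To see this, use the integrating factor of $\min(\nu,n)$ and let $n\to\infty$, recalling that $\nu g^\#$ is integrable in time.

By dominated convergence, the $X_3$ norm of $g$ over $[0,t]$ is continuous in $t$. It starts at $\|f_0\|_3<\eta$. As long as it is at most $4\eta$, Proposition~\ref{P:linear} gives $g=P_gf_0$, so it is in fact at most $2\eta$. Therefore $g=P_gf_0$ on all of $[0,T]$. By \eqref{linest} with $a=a_0$ we have $g\in E$, and \eqref{contract} gives $g=f$. This proves (ii).

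\subsection{Continuity, scattering and dependence on the data}
For almost every $(x,v)$, the derivative of $f^\#$ is integrable on $(0,\infty)$. So $f^\#$ is continuous in $t$ and has a limit $f_\infty$. Since $\|\sup_tf^\#\|_3<\infty$, dominated convergence gives both facts in the norm $\|\cdot\|_3$. The group $U(t)$ is isometric and strongly continuous for this norm. This completes (i).

The Lipschitz estimate in (iii) is \eqref{contract} with $g=f$ and $\tilde g=\tilde f$. For the continuity, let $f_{0,n}\to f_0$ in both norms. Choose a bounded, compactly supported $\phi$ with $\|f_0-\phi\|_3<\delta$, and write
\[
f_n-f=(P_{f_n}\phi-P_f\phi)+\big(P_{f_n}(f_{0,n}-\phi)-P_f(f_0-\phi)\big).
\]
By \eqref{linest}, $D_n=\sup_t|f_n^\#-f^\#|$ is at most $A_n+B_n$, where $A_n,B_n\ge0$, $\|A_n\|_{7/2}$ is bounded and $\|B_n\|_3\le4\delta$ for large $n$. Since $\|D_n\|_{a_0}\to0$, H\"older's inequality gives $\|\min(D_n,A_n)\|_3\to0$. Thus $\limsup\|D_n\|_3\le4\delta$ for every $\delta$, that is, $f_n\to f$ in $X_3$. With \eqref{embed}, this proves (iii), and hence Theorems~\ref{T1} and~\ref{T2}. \qed

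\subsection{Proof of Proposition~\ref{P:compare}}
If $b$ is bounded, then $\mu$ has a bounded density. So \eqref{gain} follows from \eqref{split} and \eqref{weighted}, with $p_1=p_2=p$, $p_3=m'$ and $2-3/p<\kappa<1$.

Now assume \eqref{gain}. Apply it to $f=\delta^{-3/p}1_{|v|<\delta}+1_{|v|<1}$ with $\delta<1$. If $|v|<\delta$, $|v_*|<1$ and $s\le\delta$, then $|v'|<3\delta$. Therefore
\[
c\,\delta^{3-3/p}\mu([0,\delta])\le\int_{|v|<3\delta}Q^+(f,f)\,dv\le C\delta^{3/m'}=C\delta^{5-6/p}.
\]
So $\mu([0,\delta])\le C\delta^{2-3/p}$. As $2-3/p>2/3$, this implies \eqref{angular}.

Finally, let $f$ be a mild solution with $wf\in\St$. By \eqref{gain}, $wQ^+(f,f)$ lies in $L^{q/2}_tL^{r/2}_xL^m_v$. The dual exponents satisfy the conditions of \eqref{Str} with $a=3/2$, because $q<6$. By duality, $G=\int_0^TQ^+(f,f)^\#dt$ has $\|G\|_3<\infty$. Since $f^\#\le f_0+G$, the integral in \eqref{finite} is at most $\|f_0+G\|_3^3$. \qed

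\section{Two examples}

Both examples use an elementary local solution. Put
\[
\|h\|_Z=\big\|\esssup_x|h|\big\|_{L^1_v\cap L^2_v},\qquad WF(t)=\int_0^tU(t-\tau)F(\tau)\,d\tau .
\]
The norm of $Z$ is preserved by $U(t)$, and $|Lg|\le C\|g\|_Z$. By \eqref{marginals} and \eqref{damp},
\begin{equation}\label{Young}
\|\Gamma(h,g)\|_{L^p_v}\le3\|L|g|\|_{L^\infty_v}\|h\|_{L^p_v},\qquad1\le p\le\infty .
\end{equation}
So both collision terms are bounded bilinear maps on $Z$. If $f_0\ge0$ and $\|f_0\|_Z\le M$, iterating $f\mapsto R_f(f_0,\Gamma(f,f))$ gives a mild solution on $[0,t_0]$, where $t_0=t_0(M)\le1$. It satisfies $\|f(t)\|_Z\le2M$ and
\begin{equation}\label{Taylor}
f=Uf_0+W(Q^+-Q^-)(Uf_0,Uf_0)+O(t^2)\quad\text{in }Z .
\end{equation}

Suppose also that $f_0$ is bounded with compact support. We have $w\Gamma(f,f)\le C\Gamma(wf,f)+C\Gamma(f,wf)$. So \eqref{Young} and Gronwall's argument, applied to the iterates, bound first $\|wf\|_Z$ and then $\|f\|_3$ and $\|Q^+(f,f)\|_3$ on $[0,t_0]$. In particular \eqref{finite} holds.

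\subsection{The solution map is not Lipschitz}
Here thin beams damp a slow packet. This is the mechanism found by Chen and Holmer \cite{CH24} in Sobolev spaces.

\begin{prop}\label{P:Lip}
In Theorems~\ref{T1} and~\ref{T2}, the map $f_0\mapsto wf\in\St$ is not Lipschitz on any $\mathbb B_\eta$, even for the norm $\|\cdot\|_3+\|\cdot\|_{15/8}$.
\end{prop}

\begin{proof}
For small $\delta$, let $\phi=\delta^{-3/2}1_{\{|x|<2\delta,\,|v|<\delta\}}$, and let $\chi$ be the indicator of
\[
\{1<|v|<2,\ |x+tv|<3\delta\text{ for some }t\in[0,1]\}.
\]
Their $Z$ norms are bounded, $\|\phi\|_3\le C\delta^{1/2}$, and $\|\chi\|_3+\|\chi\|_{15/8}\le C\delta^{2/3}$. Let $f$ and $\tilde f$ be the solutions with data $\phi$ and $\phi+\chi$. By (ii) they obey \eqref{Taylor}. Put $G=U\phi$ and $Y=U\chi$. On $|v|<\delta$, where $Y=0$,
\[
f-\tilde f=W(GLY)-W\Gamma(Y,G+Y)-W\Gamma(G,Y)+O(t^2).
\]

We measure each term in $L^2(|v|<\delta)$, for $|x|<\delta$. Since $LY\ge c$ on the support of $G$, the first term has norm at least $ct$. By \eqref{Young}, $\Gamma(Y,G+Y)$ is bounded, so the second has norm $O(t\delta^{3/2})$. Only $s\le4\delta$ contributes to the third, so by \eqref{damp} its norm is at most $Ct\,\mu([0,4\delta])$.

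For small $\delta$, the norm of $f-\tilde f$ is therefore at least $ct/2$ on a time interval independent of $\delta$. As $p>2$, H\"older's inequality gives
\[
\|w(f-\tilde f)\|_{\St}\ge c\,\delta^{3/r+3/p-3/2}=c\,\delta^{1/2},
\]
which is not $O(\delta^{2/3})$.
\end{proof}

\subsection{Grad's condition is not enough in the weighted case}

\begin{prop}\label{P:infl}
Let $-1/54\le\gamma<0$ and $1+\gamma<\ell\le1$. There are a kernel satisfying \eqref{Grad} and mild solutions $f_n$ on intervals $[0,t_n]$, satisfying \eqref{finite}, such that
\[
\|f_n(0)\|_3+\|f_n(0)\|_{15/8}\to0,\qquad \|wf_n\|_{\St}\to\infty
\]
for every triple \eqref{triples}.
\end{prop}

\begin{proof}
Write $S=2^n$, and choose $b$ so that $\mu$ gives mass at least $cn^{-2}$ to each interval $J_n=[S^{-4},S^{-4}+S^{-5}]$. Let $V$ be the ball with center $(S^5,0,0)$ and radius $S^4$. Let $\phi=(nS)^{-1}1_{\{|x|<2S,\,|v|<1\}}$, and let $\chi$ be $S^{-12}$ times the indicator of
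\[
\{v\in V,\ |x+tv|<S\text{ for some }t\in[0,1]\}.
\]
This set has measure $O(S^{19})$. So $\|\phi\|_3\le C/n$, $\|\chi\|_3\le CS^{-2/3}$, and the $Z$ norms are bounded. The local solution $f$ with datum $\phi+\chi$ has $Lf\le C$. Hence $f\ge cU(\phi+\chi)$, and then $f\ge cW\Gamma(U\phi,U\chi)$.

In $|x|<S$, the collisions with $|v|<1$, $v_*\in V$ and $s\in J_n$ produce mass at least $cn^{-3}S^{2+5\gamma}$ per unit time. Their outgoing velocities are
\[
v'=v-s^2u+s\sqrt{1-s^2}\,|u|\,e,\qquad e\perp u,\quad|e|=1 .
\]
These lie within a bounded distance of the circle $\{v_1=0,\ |v|=S\}$, hence in a set $\Omega$ of volume $O(S)$ on which $w\ge cS^\ell$.

For $t_0/2\le t\le t_0$, the mass of $f(t)$ in $\{|x|<3S\}\times\Omega$ is thus at least $cn^{-3}S^{2+5\gamma}$. By H\"older's inequality,
\[
\|wf(t)\|_{L^r_xL^p_v}\ge cn^{-3}S^{\ell+2+5\gamma-3/r'-1/p'}=cn^{-3}S^{\ell+5\gamma-2/p}.
\]
The exponent exceeds $1/9+6\gamma\ge0$, so the right side tends to infinity.

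Finally, set $f_n=\lambda f(\lambda t,\lambda x,v)$. This is again a solution. The scaling preserves $\|f(0)\|_3$ and $\|wf\|_{\St}$, and multiplies $\|f(0)\|_{15/8}$ by $\lambda^{-3/5}$. Take $\lambda=\lambda_n$ large.
\end{proof}

\end{document}
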